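\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{mcor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\BS}{\operatorname{BS}}
\newcommand{\SL}{\operatorname{SL}}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}

\title{Stability for product groups beyond property $(\tau)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the finitely generated groups $\Lambda$ such that $\Sigma\times\Lambda$ is permutation stable, flexibly stable or very flexibly stable for every permutation stable group $\Sigma$. We construct a finitely generated P-stable group whose product with any finitely generated group having infinitely many finite quotients is not very flexibly P-stable, whether or not that group has property $(\tau)$. We also construct a $3$-generated solvable P-stable group whose product with any group having a non-trivial finite quotient is not flexibly P-stable. Thus P-stability is not closed under direct products of amenable groups, passes neither to subgroups nor to overgroups of finite index, and does not imply Hilbert--Schmidt stability. Finally, we weaken the free quotient hypothesis in Ioana's non-stability theorem.
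\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Permutation stability asks whether approximate actions of a group on finite sets come from genuine ones. It was developed in \cite{GR09,AP15,BLT19}, and its flexible versions are due to Becker and Lubotzky \cite{BL20}. For permutations $\sigma,\tau$ of a finite set, let $\mathrm d_{\mathrm H}(\sigma,\tau)$ be the proportion of points at which they differ.

\begin{definition}
Let $\Gamma$ be a countable group. Maps $\sigma_n:\Gamma\to\Sym(X_n)$, with $X_n$ finite, form an \emph{asymptotic homomorphism} if $\mathrm d_{\mathrm H}(\sigma_n(gh),\sigma_n(g)\sigma_n(h))\to0$ for all $g,h\in\Gamma$. A \emph{correction} of $(\sigma_n)$ is a sequence of homomorphisms $\tau_n:\Gamma\to\Sym(Y_n)$, with $Y_n\supset X_n$ finite, such that for each $g$ the proportion of $x\in X_n$ with $\tau_n(g)x\ne\sigma_n(g)x$ tends to $0$.

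The group is \emph{very flexibly P-stable} if every asymptotic homomorphism has a correction. It is \emph{flexibly P-stable} if one can always arrange $|Y_n|/|X_n|\to1$, and \emph{P-stable} if one can always arrange $Y_n=X_n$.
\end{definition}

Becker, Lubotzky and Thom \cite{BLT19} asked whether a direct product of P-stable groups is P-stable. Ioana \cite[Theorem A]{Io20} answered this in the negative. He proved that if $\Sigma$ and $\Lambda$ are finitely generated, $\Sigma$ has a non-abelian free quotient and $\Lambda$ does not have property $(\tau)$, then $\Sigma\times\Lambda$ is not very flexibly P-stable. He later showed that $\mathbb F_2\times\mathbb F_2$ is not Hilbert--Schmidt stable either \cite{Io21}.

This theorem says nothing when $\Lambda$ has property $(\tau)$, or when both factors are amenable. In the first case, if $\Lambda$ has infinitely many finite quotients, then $\Lambda$ is not P-stable \cite{BL20}, but the argument gives no information on the flexible notions. The second case is left as an open question in \cite{Io20}. To our knowledge, both cases have remained open. Our first result removes the assumption on property $(\tau)$, for a suitable fixed first factor.

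\begin{main}\label{A}
There is a finitely generated P-stable group $\Sigma$ such that $\Sigma\times\Lambda$ is not very flexibly P-stable, for every finitely generated group $\Lambda$ with infinitely many subgroups of finite index.
\end{main}

Our second result settles the amenable case. Here the second factor may even be finite.

\begin{main}\label{B}
There is a $3$-generated solvable P-stable group $\Gamma$ such that $\Gamma\times\Lambda$ is not flexibly P-stable, for every countable group $\Lambda$ with a non-trivial finite quotient. In particular, $\Gamma\times\Z$ and $\Gamma\times\Z/2\Z$ are not P-stable.
\end{main}

The hypotheses on $\Lambda$ are optimal, in the following sense.

\begin{mcor}\label{C}
Let $\Lambda$ be a finitely generated group.
\begin{enumerate}
\item $\Sigma\times\Lambda$ is P-stable for every finitely generated P-stable $\Sigma$ if and only if $\Lambda$ has no non-trivial sofic quotient. The same holds if $\Sigma\times\Lambda$ is only required to be flexibly P-stable.
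\item $\Sigma\times\Lambda$ is very flexibly P-stable for every finitely generated P-stable $\Sigma$ if and only if $\Lambda$ is very flexibly P-stable and has finitely many subgroups of finite index.
\end{enumerate}
\end{mcor}

It is asked in \cite{Io20} whether P-stability and flexible P-stability pass to subgroups of finite index. They do not. Also, Hilbert--Schmidt stability is known not to imply P-stability \cite{Io20}, even for amenable groups \cite{ES23}. The converse implication fails as well.

\begin{mcor}\label{D}
The P-stable group $\Gamma$ of Theorem \ref{B} has a normal subgroup of index $3$ which is not flexibly P-stable. Moreover, $\Gamma$ is not Hilbert--Schmidt stable.
\end{mcor}

Our last result applies to more familiar groups.

\begin{main}\label{E}
Let $\Sigma,\Lambda,K$ be finitely generated groups, and let $K$ have property $(\tau)$ with respect to a sequence of finite quotients $(G_n)$. Then $\Sigma\times\Lambda$ is not very flexibly P-stable in each of the following cases.
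\begin{enumerate}
\item A finite index subgroup of $\Sigma$ maps onto $(\Z/r\Z)\wr K$ for some $r\ge2$, every finite group embeds in some $G_n$, and $\Lambda$ does not have property $(\tau)$.
\item A finite index subgroup of $\Sigma$ maps onto $(\Z/r\Z)\wr K$ for some $r\ge2$, $\sup_n|G_n|=\infty$, and $\Lambda$ maps onto $\Z$.
\item $\Sigma=\BS(1,p)$ for a prime $p$, $\Lambda=K$, and the groups $G_n$ contain $p$-elements of unbounded order.
\end{enumerate}
\end{main}

Part (1) contains Ioana's theorem. Indeed, by Kassabov \cite{Ka07}, some free group $K$ of finite rank has property $(\tau)$ with respect to quotients $\Sym(n)$, $n\geq 1$. A group with a non-abelian free quotient has a finite index subgroup mapping onto $K*\Z$, hence onto $(\Z/2\Z)\wr K$. Parts (2) and (3) apply to
\[
((\Z/2\Z)\wr\SL_n(\Z))\times\Z\quad\text{and}\quad\BS(1,p)\times\SL_n(\Z),\qquad n\ge3 .
\]
No finite index subgroup of these groups has a non-abelian free quotient.

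\begin{remark}
We do not know whether the groups in Theorems \ref{A} and \ref{B} can be chosen finitely presented. Nor do we decide whether $\SL_n(\Z)$ itself is flexibly P-stable.
\end{remark}

\subsection*{Comments on the proofs}
Theorems \ref{A} and \ref{E} rest on Lemma \ref{rigid}, a short variant of the rigidity of almost automorphisms of expanders found in \cite[Theorem 4.1]{Io20} and \cite{KT19}. When $\Lambda$ has property $(\tau)$, we let an element $g\in\Sigma$ act on each of many copies of a finite quotient of $\Lambda$ by a right translation. The lemma forces the order of most of these translations to divide the order of $g$ in any correction. This is impossible if $g$ is conjugate to suitable powers of itself. For $\BS(1,2)$, the underlying layered approximation appears in work of Thom and of Pinke \cite[Section 5]{Pi26}, with other aims. To handle all odd primes at once we construct a new P-stable group. It is a diagonal product, like the stable groups in \cite{LL22b,Br26}.

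For Theorem \ref{B} we prescribe commutators at sparse distances in a nilpotent-by-cyclic group, following P.~Hall \cite{Ha54}. Eckhardt \cite{Ec25} used nilpotent-by-cyclic groups to obstruct Hilbert--Schmidt stability. In every finite quotient of our group, an element $g$ of order $p$ has conjugates which, up to powers, fill a copy of a large field $\F_q$. This prevents $g$ from acting like an element of a commuting finite group. It does not prevent the approximation of invariant random subgroups, because an $\F_p$-subspace $U$ can be recovered from $U\otimes\F_q$. Both stability proofs use the criterion of \cite{BLT19} and periodic approximations in the spirit of \cite{LL22a}.

\section{Preliminaries}

\subsection{Stability and property $(\tau)$}
All three notions of stability pass to retracts, and P-stability is closed under free products of two groups. Very flexible P-stability passes to finite index subgroups \cite[Lemma 3.3]{Io20}. We write $\fix(\sigma)$ for the proportion of fixed points of a permutation $\sigma$. If $(\tau_n)$ corrects $(\sigma_n)$ and $|Y_n|/|X_n|\to1$, then $\fix(\tau_n(g))-\fix(\sigma_n(g))\to0$ for all $g$.

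Let $K$ be generated by a finite set $S$. We use the combinatorial form of property $(\tau)$, see \cite{Lu94}. The group $K$ has \emph{property $(\tau)$ with respect to} finite quotients $p_n:K\to G_n$ if there is $h\in(0,1]$ such that, for every $(p,G)=(p_n,G_n)$,
\begin{equation}\label{exp}
\max_{s\in S}|p(s)A\setminus A|\ge h\min\{|A|,|G\setminus A|\}\quad\text{for all }A\subset G .
\end{equation}
It has \emph{property $(\tau)$} if this holds for the family of all its finite quotients. By Zelmanov's solution of the restricted Burnside problem \cite{Ze91}, any family of finite quotients of $K$ of unbounded size contains elements of unbounded order.

\subsection{Invariant random subgroups}
An \emph{invariant random subgroup} (IRS) of a countable group is a random subgroup whose law is invariant under conjugation. It is \emph{co-sofic} if its law is a weak$^*$ limit of laws of IRSs of almost surely finite index. The co-sofic laws form a closed convex set, so all IRSs are co-sofic as soon as the ergodic ones are.

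\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{BLT19}}]\label{BLT}
A finitely generated amenable group is P-stable if and only if all its IRSs are co-sofic. Polycyclic groups and the groups $\BS(1,n)$ are P-stable.
\end{theorem}

In the next two lemmas, $\Gamma=M\rtimes\langle t\rangle$ is finitely generated and $t$ has infinite order. An ergodic IRS of $\Gamma$ is either almost surely contained in $M$ or almost surely not contained in $M$.

\begin{lemma}\label{periodic}
Let $H$ be an IRS of $\Gamma$ contained in $M$. Suppose that for each $k$ we are given an integer $m_k\geq1$, a set $\Psi_k\subset M$ and a random subgroup $T_k\le M$ such that:
\begin{enumerate}
\item $T_k$ contains a fixed normal subgroup $N_k$ of $M$, normalized by $t^{m_k}$, with $M/N_k$ polycyclic;
\item the law of $T_k$ is invariant under conjugation by $M$ and by $t^{m_k}$;
\item the total variation distance between the laws of $T_k\cap\Psi_k$ and $H\cap\Psi_k$ tends to $0$;
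\item for each $y\in M$, the proportion of $i\in[0,m_k)$ with $t^iyt^{-i}\in\Psi_k$ tends to $1$.
\end{enumerate}
Then $H$ is co-sofic.
\end{lemma}

\begin{proof}
Let $H_k=t^{-i}T_kt^i$, with $i$ uniform in $[0,m_k)$ and independent of $T_k$. By (2), this is an IRS. It contains $\bigcap_it^{-i}N_kt^i$, which is normal in $\Gamma$ with polycyclic quotient. So $H_k$ is co-sofic by Theorem \ref{BLT}. For a finite set $\Phi\subset M$, (4) gives $t^i\Phi t^{-i}\subset\Psi_k$ with probability tending to $1$. By (3) and the invariance of $H$, the law of $H_k\cap\Phi$ converges to that of $H\cap\Phi$.
\end{proof}

\begin{lemma}\label{vertical}
Let $V\le M$ be an abelian normal subgroup of $\Gamma$ such that $M/V$ is abelian and finitely generated as a $\Z[t^{\pm1}]$-module. Let $H$ be an ergodic IRS of $\Gamma$ not contained in $M$. Put $\overline H=HV/V$ and $U=H\cap V$.
\begin{enumerate}
\item Almost surely, $\overline H$ is finitely generated, its normalizer has finite index in $\Gamma/V$, and the normalizer of $H$ in $V$ has finite index in $V$.
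\item Suppose that $U$ almost surely lies in a fixed countable set of subgroups, and that either $V$ is central in $M$ or $[V:U]<\infty$. Then $H$ is co-sofic.
\end{enumerate}
\end{lemma}

\begin{proof}
We use repeatedly that an invariant probability measure on a countable set is carried by finite orbits.

(1) The group $H$ meets $Mt^d$ for some $d>0$. So $\overline H\cap(M/V)$ is a submodule of the Noetherian $\Z[t^{\pm d}]$-module $M/V$, and $\overline H$ is finitely generated. Hence $\overline H$ takes countably many values, and has a finite conjugacy class. Since $H$ is generated by $U$ and finitely many elements, the map $H\mapsto(\overline H,U)$ has countable fibers. This map is invariant under conjugation by $V$. The conditional measures on its fibers are therefore $V$-invariant, and $H$ has a finite $V$-orbit.

(2) Now $H$ takes countably many values, so it is uniformly distributed on a finite conjugacy class. Fix $H_0$ in this class. Its normalizer $N$ has finite index in $\Gamma$. The image of $N\cap M$ has finite index in the finitely generated group $N/H_0$, and is nilpotent or finite-by-abelian. So $N/H_0$ is residually finite, and $H_0$ is a decreasing intersection of finite index normal subgroups $H_n$ of $N$. Conjugating $H_n$ by a uniform element of $\Gamma/N$ gives finite index IRSs which converge to $H$.
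\end{proof}

\section{Actions commuting with an expander}

\begin{lemma}\label{rigid}
Let $p:\Gamma_1\to G$ and $q:\Gamma_2\to G$ be homomorphisms to a finite group. Let $S\subset\Gamma_1$ be a finite set satisfying \eqref{exp}, and let $T\subset\Gamma_2$. Suppose that $\Gamma_1\times\Gamma_2$ acts on a set $Y$, and let $(Y_x)_{x\in G}$ be subsets of $Y$. For $s\in S$ and $\lambda\in\Gamma_2$ put
\[
B_s=\{x\in G\mid sY_x=Y_{p(s)x}\},\qquad A_\lambda=\{x\in G\mid \lambda Y_x=Y_{xq(\lambda)^{-1}}\}.
\]
Assume that $|B_s|,|A_t|\ge(1-\varepsilon)|G|$ for all $s\in S$ and $t\in T$, where $\varepsilon\le h/8$. Then $|A_\lambda|\ge(1-2\varepsilon/h)|G|$ for every product $\lambda$ of elements of $T$.
\end{lemma}

\begin{proof}
If $x\in A_\lambda\cap B_s$ and $xq(\lambda)^{-1}\in B_s$, then
$\lambda Y_{p(s)x}=s\lambda Y_x=Y_{p(s)xq(\lambda)^{-1}}$.
Thus $|p(s)A_\lambda\setminus A_\lambda|\le2\varepsilon|G|$ for every $\lambda\in\Gamma_2$. By \eqref{exp}, the desired bound holds whenever $|A_\lambda|>|G|/2$. It holds for $\lambda=e$. If it holds for $\lambda$ and $t\in T$, then $A_{t\lambda}\supset A_\lambda\cap A_tq(\lambda)$ has size at least $(1-\frac14-\frac18)|G|$, so it holds for $t\lambda$.
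\end{proof}

\begin{proposition}\label{wreath}
Let $\Sigma$ map onto $(\Z/r\Z)\wr K$, where $r\ge2$ and $K$ has property $(\tau)$ with respect to $p_n:K\to G_n$. Let $\Lambda$ have a finite symmetric generating set $T$. Suppose there are homomorphisms $q_n:\Lambda\to G_n$ and non-empty sets $C_n\subset q_n(\Lambda)$ with $|C_n|\le|q_n(\Lambda)|/2$ and
\[
\eta_n:=\sum_{t\in T}\frac{|C_n\setminus q_n(t)C_n|}{|C_n|}\longrightarrow0 .
\]
Then $\Sigma\times\Lambda$ is not very flexibly P-stable.
\end{proposition}

\begin{proof}
We drop the index $n$. We first find $D\subset G$ and $u\in q(\Lambda)$ with
\begin{equation}\label{setD}
\sum_{t\in T}|Dq(t)\setminus D|\le11\eta|G|,\qquad |Du\setminus D|\ge|G|/20 .
\end{equation}
We use random translates, as in \cite{AE12}. Let $\Omega$ contain each element of $G$ independently with probability $1/(2|C|)$, and put $D=\{x\mid xC\cap\Omega\ne\emptyset\}$. For $x,y\in G$,
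\[
\mathbb P(x\in D,\ xy\notin D)=\mathbb P(\Omega\cap xyC=\emptyset)\;\mathbb P(\Omega\cap x(C\setminus yC)\ne\emptyset).
\]
This is at most $|C\setminus yC|/(2|C|)$. So by Markov's inequality, the first part of \eqref{setD} fails with probability at most $1/22$. By averaging, some $u\in q(\Lambda)$ satisfies $|C\cap uC|\le|C|/2$. For $y=u$, the displayed probability is at least $\frac12(1-e^{-1/4})>\frac1{10}$. So the second part of \eqref{setD} holds with probability at least $1/20$, and both hold for some $D$.

Let $X=G\times\Z/r\Z$. Let $K$ act by left translations on the first coordinate, and let the lamp generator act by $(x,i)\mapsto(x,i+\mathbf 1_D(x))$. This defines an action of $(\Z/r\Z)\wr K$, hence of $\Sigma$. Let $\lambda\in\Lambda$ act by $(x,i)\mapsto(xq(\lambda)^{-1},i)$. This action commutes with $K$, and by \eqref{setD} it asymptotically commutes with the lamp generator. We thus obtain an asymptotic homomorphism of $\Sigma\times\Lambda$.

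Suppose it has a correction $\tau$. Apply Lemma \ref{rigid} to the sets $Y_x=\{x\}\times\Z/r\Z$, with $S\subset\Sigma$ a lift of the generators of $K$. We get $|G\setminus A_\lambda|=o(|G|)$, uniformly in $\lambda\in\Lambda$. Let $a\in\Sigma$ lift the lamp generator, and let $D'$ be the set of $x$ such that $\tau(a)$ moves some point of $Y_x$. Then $|D'\triangle D|=o(|G|)$. Since $\tau(a)$ commutes with $\tau(\lambda)$, we have $D'q(\lambda)\triangle D'\subset G\setminus A_\lambda$. Hence $|Du\triangle D|=o(|G|)$, contradicting \eqref{setD}.
\end{proof}

For a set of primes $\mathcal P$, a \emph{$\mathcal P$-element} is one whose order is a product of primes in $\mathcal P$.

\begin{proposition}\label{affine}
Let $\Sigma=V\rtimes L$ be countable, with $V$ abelian and $L$ amenable. Let $g\in V$, and let $\chi:V\to\mathbb Q$ be a homomorphism with $\chi(lg)\ne0$ for all $l\in L$. Suppose that the order of $g$ in every finite quotient of $\Sigma$ is divisible by no prime in $\mathcal P$. Let $\Lambda$ have property $(\tau)$ with respect to a family of finite quotients containing $\mathcal P$-elements of unbounded order. Then $\Sigma\times\Lambda$ is not very flexibly P-stable.
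\end{proposition}

\begin{proof}
For $\gamma=(v,l)\in\Sigma$ and $z\in L$, put $\gamma z=lz$ and $c(\gamma,z)=\chi((lz)^{-1}v)$. Then $c(\gamma\gamma',z)=c(\gamma,\gamma'z)+c(\gamma',z)$. Choose finite sets $\Phi_n\ni e,g$ increasing to $\Sigma$, and left F\o lner sets $Z_n\subset L$. Choose $d_n\ge1$ with $d_nc(\Phi_n\times Z_n)\subset\Z$. Then choose a quotient $p_n:\Lambda\to G_n$ in the family, and a $\mathcal P$-element $w_n\in G_n$ whose order exceeds $|d_nc(g,z)|$ for all $z\in Z_n$.

Let $z\mapsto\gamma\cdot z$ be a permutation of $Z_n$ with $\gamma\cdot z=\gamma z$ whenever $\gamma z\in Z_n$. On $X_n=G_n\times Z_n$ define
\[
\sigma_n(\gamma,\lambda)(x,z)=\big(p_n(\lambda)\,x\,w_n^{-d_nc(\gamma,z)},\ \gamma\cdot z\big)\qquad(\gamma\in\Phi_n),
\]
and define $\sigma_n(\gamma,\lambda)$ arbitrarily for $\gamma\notin\Phi_n$. This is an asymptotic homomorphism. Both $\Lambda$ and $g$ preserve each layer $G_n\times\{z\}$. On that layer, $g$ acts as right translation by $u_z^{-1}$, where $u_z=w_n^{d_n\chi(z^{-1}g)}$ is a non-trivial $\mathcal P$-element.

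Suppose that $(\tau_n)$ is a correction. By averaging, there is a layer $z=z_n$ on which $\tau_n$ and $\sigma_n$ agree, for $g$ and for the generators of $\Lambda$, outside a proportion $o(1)$ of the points. Apply Lemma \ref{rigid} with $Y_x=\{(x,z)\}$, $\Gamma_1=\Lambda$, $\Gamma_2=\Z$ acting through $\tau_n(g)$, $T=\{1\}$ and $q(1)=u_z$. For large $n$ and every $j\ge1$, there is $x$ with $\tau_n(g)^j(x,z)=(xu_z^{-j},z)$. Taking $j$ to be the order of $\tau_n(g)$ gives $u_z^j=e$. This is impossible, since no prime in $\mathcal P$ divides $j$.
\end{proof}

\section{A stable group for the odd primes}

\begin{theorem}\label{Delta}
There is a $3$-generated P-stable group $\Delta=V\rtimes L$, with $V$ abelian and $L=\Z\wr\Z$, an element $g\in V$ and a homomorphism $\chi:V\to\mathbb Q$, such that $\chi(lg)\neq0$ for all $l\in L$, and $g$ has order a power of $2$ in every finite quotient of $\Delta$.
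\end{theorem}

\subsection{The construction}
Write $L=B\rtimes\langle t\rangle$, where $B$ is free abelian on $b_j=t^jb_0t^{-j}$, $j\in\Z$. Let $\nu$ be the $2$-adic valuation and $\Z_{(2)}$ the ring of rationals with odd denominator. For $k\ge1$, let $W_k$ be the free $\Z_{(2)}$-module on $v_i$, $i\in\Z/2^k\Z$. It is an $L$-module under
\[
tv_i=v_{i+1},\qquad b_jv_i=\begin{cases}(2\nu(i-j)+3)\,v_i&\text{if }i\not\equiv j\pmod{2^k},\\ v_i&\text{otherwise.}\end{cases}
\]
Define $W_\infty$ in the same way, with indices in $\Z$.

Let $1\le e_1<e_2<\cdots$ be integers, to be chosen below. Let $V$ be the $\Z[L]$-submodule of $\prod_kW_k/2^{e_k}W_k$ generated by $g=(v_0)_k$. Put $g_i=t^ig$, $M=V\rtimes B$ and $\Delta=V\rtimes L$. Then $\Delta$ is solvable and generated by $g,b_0,t$.

For an interval $J\subset\Z$ of length $2^k$, let $B_J=\langle b_j\mid j\in J\rangle$ and $V_J=\sum_{i\in J}\Z[B_J]g_i$. For $i,j\in J$, the scalar by which $b_j$ acts on $v_i\in W_{k'}$ is the same for all $k\le k'\le\infty$. Since $e_{k'}\to\infty$, this has two consequences. First, $g\mapsto v_0$ defines an $L$-map $V\to W_\infty$. Composing it with the sum of the coordinates gives the required map $\chi$. Second, $g_i\mapsto(v_i,\dots,v_i)$ defines a $B_J$-equivariant embedding
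\begin{equation}\label{embed}
V_J\hookrightarrow\Big(\bigoplus_{j<k}W_j/2^{e_j}W_j\Big)\oplus W_k .
\end{equation}

\begin{lemma}\label{scale}
Let $v\in V$, let $r\geq1$ be odd and let $d\ge1$. There are $b\in(t^d-1)B$ and a multiple $\lambda>1$ of $r$ such that $bv=\lambda v$.
\end{lemma}

\begin{proof}
Let $v\in V_J$ with $|J|=2^k$. Choose $\kappa\ge\max\{k,\nu(d)\}$ with $r\mid2\kappa+3$, and a multiple $n$ of $d$ with $\nu(n)=\kappa$. Put $b'=\prod_{j\in J}b_{j+n}b_j^{-1}\in(t^d-1)B$. It acts trivially on $W_{k'}$ for $k'\le\kappa$. For $k'>\kappa$ and $i\in J$, it multiplies $v_i\in W_{k'}$ by $2\kappa+3$, because $\nu(i-j-n)=\nu(i-j)$ for $j\in J\setminus\{i\}$. Choose $f\geq1$ with $\lambda:=(2\kappa+3)^f\equiv1\pmod{2^{e_\kappa}}$, and put $b=(b')^f$.
\end{proof}

In a finite quotient, $g$ and $\lambda g$ have the same order, so this order is coprime to $r$. As $r$ is an arbitrary odd number, the order is a power of $2$.

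Call a subgroup $H$ \emph{saturated} if $v\in V$ and $rv\in H$, with $r$ odd, imply $v\in H$. Every IRS $H$ of $\Delta$ is almost surely saturated, since
\[
\mathbb P(v\in H)\le\mathbb P(rv\in H)\le\mathbb P(\lambda v\in H)=\mathbb P(v\in H).
\]

\subsection{The choice of $e_k$}
Let $J=[0,2^k)$ and $E_k=V_J\rtimes B_J$. By \eqref{embed}, this group depends only on $e_1,\dots,e_{k-1}$. We define saturated subgroups of $E_k$ as above, with $v$ ranging over $V_J$. Let $K(e)=V_J\cap2^eW_k$, the intersection being taken in \eqref{embed}. This is a normal subgroup of $E_k$.

If $H\le E_k$ is saturated, then $\bigcap_eHK(e)=H$. Indeed, let $y$ lie in the intersection, and choose $h\in H$ with the same $B_J$-component. Then $h^{-1}y\in U+K(e)$ for all $e$, where $U=H\cap V_J$. The right side of \eqref{embed} is a finitely generated $\Z_{(2)}$-module, so Krull's intersection theorem gives $h^{-1}y\in\Z_{(2)}U$. By saturation, $h^{-1}y\in U$.

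Let $\Psi_k$ be the finite set of products of at most $k$ of the elements $g_i^{\pm1},b_i^{\pm1}$, $i\in J$. As $H$ ranges over the saturated IRSs of $E_k$, the laws of $H\cap\Psi_k$ form a totally bounded set. So there is a finite family $\mathcal L_k$ of saturated IRSs whose laws on $\Psi_k$ are $1/k$-dense in this set, in total variation. We choose $e_k>e_{k-1}$ so large that
\begin{equation}\label{ek}
\mathbb P\big(H'K(e_k)\cap\Psi_k\ne H'\cap\Psi_k\big)<1/k\qquad\text{for all }H'\in\mathcal L_k .
\end{equation}

\subsection{Proof of Theorem \ref{Delta}}
It remains to show that every ergodic IRS $H$ of $\Delta$ is co-sofic.

\smallskip\noindent\textbf{Case 1.} $H\subset M$.

Projecting to the first $k$ coordinates and reducing the indices of the $b_j$ modulo $2^k$ defines a homomorphism
\[
\pi_k:M\to\Big(\bigoplus_{j\le k}W_j/2^{e_j}W_j\Big)\rtimes\Z^{2^k}.
\]
The target is polycyclic, and $\pi_k$ is invariant under conjugation by $t^{2^k}$. Moreover $\pi_k(E_k)=\pi_k(M)$ and $E_k\cap\ker\pi_k=K(e_k)$.

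Since $H\cap E_k$ is a saturated IRS of $E_k$, there is $H'\in\mathcal L_k$ whose law on $\Psi_k$ is within $1/k$ of that of $H$. Put $T_k=\pi_k^{-1}(\pi_k(H'))$. Its law is invariant under $M$ and $t^{2^k}$, and $T_k\cap E_k=H'K(e_k)$. By \eqref{ek}, Lemma \ref{periodic} applies with $m_k=2^k$.

\smallskip\noindent\textbf{Case 2.} $H\not\subset M$.

We use the notation of Lemma \ref{vertical}. Let $V_0$ be the normalizer of $H$ in $V$. The group $\overline H$ acts trivially on $V_0/U$, and a finite index subgroup of it also acts trivially on the finite group $V/V_0$. The image of this subgroup in $\operatorname{Aut}(V/U)$ is finitely generated and embeds in $\operatorname{Hom}(V/V_0,V_0/U)$, so it is finite. Hence $\overline H$ has a characteristic subgroup $L_1$ of finite index with $[V,L_1]\subset U$.

We claim that $[V,L_1]$ has finite index in $V$. The group $L_1$ contains some $w\in Bt^d$ with $d>0$, and is normalized by a $t$-invariant finite index subgroup $B'\le B$. So it contains $B_1=(t^d-1)B'$, and $B/B_1$ is finitely generated.

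Let $Q_i$ be the image of $\Z[B]g_i$ in $V/[V,B_1]$. By Lemma \ref{scale}, some element of $B_1$ multiplies $g_i$ by an integer greater than $1$, so $Q_i$ has finite exponent. Choose finitely many $b_j$ generating $B/B_1$. Each satisfies $(b_j-1)(b_j-\beta)g_i=0$ for some integer $\beta$. So the polynomials in these $b_j$, applied to $g_i$, give a finite subgroup of $Q_i$. Each of these $b_j$ permutes this subgroup, which therefore equals $Q_i$. Finally, $w\Z[B]g_i=\Z[B]g_{i+d}$, so $V/[V,L_1]$ is spanned by the images of $Q_0,\dots,Q_{d-1}$. This proves the claim.

There are countably many possibilities for the finitely generated group $L_1$. So $U$ has finite index and takes countably many values, and Lemma \ref{vertical}(2) applies. \qed

\section{A stable solvable group for all finite factors}

\subsection{The construction}
Enumerate the pairs of primes $(p,d)$ with $d\nmid p-1$ as $(p_\kappa,d_\kappa)$, $\kappa\ge1$, starting with $(2,2)$. Put
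\[
q_\kappa=p_\kappa^{d_\kappa},\qquad N_\kappa=\frac{q_\kappa-1}{p_\kappa-1}\ge3,\qquad D_k=N_1\cdots N_k .
\]
Then $N_\kappa$ is coprime to $p_\kappa-1$, and to $N_{\kappa'}$ whenever $\kappa'\neq\kappa$ and $p_{\kappa'}=p_\kappa$. Fix $\omega_\kappa\in\overline{\F}_{p_\kappa}$ of order $N_\kappa$, with minimal polynomial $f_\kappa$ over $\F_{p_\kappa}$. We have
\begin{equation}\label{field}
\F_{q_\kappa}^\times=\langle\omega_\kappa\rangle\times\F_{p_\kappa}^\times,\qquad \F_{q_\kappa}=\F_{p_\kappa}(\omega_\kappa).
\end{equation}
Let $G=\bigoplus_\kappa\F_{p_\kappa}[x^{\pm1}]g_\kappa$, where the $g_\kappa$ are formal generators. Let $G(k,m)$ be the finite subgroup spanned by the $x^ig_\kappa$ with $\kappa\le k$ and $0\le i<m$.

We inductively define finite sets $\mathcal D_0\subset\mathcal D_1\subset\cdots$ of non-negative integers and a map $\varphi$ from $\mathcal D=\bigcup_k\mathcal D_k$ to $G$. Start with $\mathcal D_0=\{0,1\}$, $\varphi(0)=0$ and $\varphi(1)=g_1$. At stage $k\ge1$, choose:
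\begin{itemize}
\item $R_k$ such that $\mathcal D_{k-1}\subset[0,R_k)$ and $\varphi(\mathcal D_{k-1})\subset G(k,R_k)$;
\item $m_k\ge3kR_k$ with $m_k\equiv1\pmod{D_k}$;
\item for each $\kappa\le k$, a positive integer $\mu_{k,\kappa}\equiv1\pmod{N_\kappa}$ which is divisible by $m_\kappa\cdots m_k$ and by every $N_{\kappa'}$ with $\kappa'\le k$, $\kappa'\ne\kappa$ and $p_{\kappa'}=p_\kappa$ (these divisors are coprime to $N_\kappa$);
\item distinct positive multiples $s_{k,1},\dots,s_{k,k+1}$ of $k!\prod_{j\le k}D_jm_j$.
\end{itemize}
Obtain $\mathcal D_k$ by adding the numbers $s_{k,\kappa}$ to $\mathcal D_{k-1}$, and put
\[
\varphi(s_{k,\kappa})=f_\kappa(x^{\mu_{k,\kappa}})g_\kappa\quad(\kappa\le k),\qquad\varphi(s_{k,k+1})=g_{k+1}.
\]

Let $A$ and $B$ be free abelian on $(a_i)_{i\in\Z}$ and $(b_i)_{i\in\Z}$. Let $C$ be free abelian on symbols $c_{i,j}$, where $i,j\in\Z$ and $i-j\notin\mathcal D$. Put $V=G\oplus C$, and define a bilinear map $A\times B\to V$ by
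\[
\langle a_i,b_j\rangle=\begin{cases}x^j\varphi(i-j)&\text{if }i-j\in\mathcal D,\\ c_{i,j}&\text{otherwise.}\end{cases}
\]
Let $M$ be the associated Heisenberg group, that is, $A\times B\times V$ with the product
\[
(\alpha,\beta,v)(\alpha',\beta',v')=(\alpha+\alpha',\beta+\beta',v+v'+\langle\alpha,\beta'\rangle).
\]
Then $V$ is central in $M$ and $[a_i,b_j]=\langle a_i,b_j\rangle$. Let $t$ act on $M$ by adding $1$ to all indices of $a_i,b_j,c_{i,j}$, and by multiplication by $x$ on $G$. Put
\[
\Gamma=M\rtimes\langle t\rangle .
\]
This group is solvable. It is generated by $a_0,b_0,t$, since the commutators $[a_i,b_j]$ generate $V$.

\subsection{Finite quotients}

\begin{lemma}\label{twist}
Let $r,\kappa\ge1$, and let $\rho$ be a homomorphism from $M\rtimes\langle t^r\rangle$ to a finite group. Then $f_\kappa(x^\mu)g_\kappa\in\ker\rho$ for some $\mu\equiv1\pmod{N_\kappa}$.
\end{lemma}

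\begin{proof}
Choose $k\ge\kappa$ with $t^{k!}\in\ker\rho$, and let $s=s_{k,\kappa}$. Then $\rho(a_s)=\rho(a_0)$. Hence $\rho(\varphi(s))=\rho([a_s,b_0])=\rho([a_0,b_0])=e$.
\end{proof}

\begin{lemma}\label{ineq}
Let $\tau$ be an action of $\Gamma\times\Lambda$ on a finite set $Y$, where $\Lambda$ is any group. For all $\kappa$ and all $c\in\Lambda$,
\[
\fix(\tau(g_\kappa,c))\le(p_\kappa-1)\fix(\tau(g_\kappa,e))+1/N_\kappa .
\]
\end{lemma}

\begin{proof}
We drop the index $\kappa$. Let $\mu$ be given by Lemma \ref{twist} for the restriction of $\tau$ to $\Gamma$. Then $\eta(P(\omega))=\tau(P(x^\mu)g,e)$, for $P$ a polynomial over $\F_p$, defines an action $\eta$ of the additive group $\F_q$ on $Y$. It commutes with $\Lambda$. Conjugation by $\tau(t^{j\mu},e)$ sends $\eta(1)$ to $\eta(\omega^j)$ and fixes $\tau(e,c)$.

For $y\in Y$, let $W_y\le\F_q$ be the stabilizer of $y$. The set of $w\in\F_q$ with $\eta(w)\tau(e,c)y=y$ is empty or a coset of $W_y$. Using \eqref{field}, we get
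\[
\#\{j\in\Z/N\Z\mid\eta(\omega^j)\tau(e,c)y=y\}\le|W_y|=1+(p-1)\,\#\{j\in\Z/N\Z\mid\eta(\omega^j)y=y\}.
\]
Now average over $y$ and divide by $N$.
\end{proof}

\subsection{Stability}

\begin{theorem}\label{Gamma}
The group $\Gamma$ is P-stable.
\end{theorem}

\begin{proof}
Let $H$ be an ergodic IRS of $\Gamma$. We show that it is co-sofic. If $H\not\subset M$, then $H\cap V$ is normalized by $M$ and by a non-zero power of $t$, so it has a finite conjugacy class. By ergodicity it takes finitely many values, and Lemma \ref{vertical}(2) applies.

Assume that $H\subset M$. We verify the hypotheses of Lemma \ref{periodic}. Fix $k$ and write $R=R_k$, $m=m_k$, $D=D_k$, $n=Dm$ and $G_0=G(k,m)$.

\smallskip\noindent\textbf{Step 1.} \emph{A quotient of $G$.}
For a subgroup $U\le G_0$, let $U_p$ be its $p$-primary part. Put
\[
\theta_p=\prod_{\kappa\le k,\ p_\kappa=p}\omega_\kappa,\qquad \widehat U=\bigoplus_pU_p\otimes_{\F_p}\F_p(\theta_p)\subset\widehat{G_0}.
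\]
Identifying $G_0$ with $G_0\otimes1$, we have
\begin{equation}\label{descent}
\widehat U\cap G_0=U .
\end{equation}
Let $\theta$ be the automorphism of $\widehat{G_0}$ which multiplies the $p$-part by $\theta_p$. Then $\theta^D=1$. Define $\pi:G\to\widehat{G_0}$ by
\[
\pi(x^{i+hm}g_\kappa)=\theta^h(x^ig_\kappa)\qquad(\kappa\le k,\ 0\le i<m,\ h\in\Z),
\]
and by $\pi(x^ig_\kappa)=0$ for $\kappa>k$. Then $\pi\circ x^m=\theta\circ\pi$. We claim that
\begin{equation}\label{late}
\pi(x^j\varphi(s))=0\qquad\text{for all }s\in\mathcal D\setminus\mathcal D_{k-1},\ j\in\Z .
\end{equation}
Write $s=s_{k',\kappa}$ with $k'\ge k$. The claim is clear if $\kappa>k$. If $\kappa\le k$, then $m$ divides $\mu=\mu_{k',\kappa}$, and $\mu/m\equiv\mu\pmod D$. So $\theta_{p_\kappa}^{\mu/m}=\omega_\kappa$, and $\pi(x^j\varphi(s))=f_\kappa(\omega_\kappa)\pi(x^jg_\kappa)=0$.

\smallskip\noindent\textbf{Step 2.} \emph{A quotient of $M$.}
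Divide $\Z/n\Z$ into the $D$ \emph{blocks} $[hm,(h+1)m)$, $0\le h<D$. Call a pair $(i,j)$ of residues \emph{special} if $i-j\equiv s\pmod n$ for some $s\in\mathcal D_{k-1}$. Such an $s$ is unique. Let $\bar A$ and $\bar B$ be free abelian on $\bar a_i$ and $\bar b_i$, $i\in\Z/n\Z$. Let $\bar C$ be free abelian on symbols $\bar c_{i,j}$, indexed by the non-special pairs lying in a common block. Define
\[
\langle\bar a_i,\bar b_j\rangle=\begin{cases}\pi(x^j\varphi(s))&\text{if }i-j\equiv s\in\mathcal D_{k-1},\\ \bar c_{i,j}&\text{if $(i,j)$ is non-special and lies in one block},\\0&\text{otherwise.}\end{cases}
\]
This is well defined because $\theta^D=1$. Let $\bar M=\bar A\times\bar B\times(\widehat{G_0}\oplus\bar C)$ be the associated Heisenberg group. It is finitely generated and nilpotent. Extend $\theta$ to an automorphism of $\bar M$ by adding $m$ to all indices.

Extend $\pi$ by $a_i\mapsto\bar a_i$, $b_j\mapsto\bar b_j$ and $c_{i,j}\mapsto\langle\bar a_i,\bar b_j\rangle$. To see that this defines a homomorphism $\pi:M\to\bar M$, we need $\pi\langle a_i,b_j\rangle=\langle\bar a_i,\bar b_j\rangle$ for all $i,j$. This holds by definition unless $i-j\in\mathcal D\setminus\mathcal D_{k-1}$. In that case the left side vanishes by \eqref{late}, and the right side vanishes because $n\mid i-j$ and $\varphi(0)=0$. By construction, $\pi(t^myt^{-m})=\theta(\pi(y))$ for all $y\in M$.

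\smallskip\noindent\textbf{Step 3.} \emph{A window.}
Let $I=[R,m-R)$, and let $C_0$ be the span of the $c_{i,j}$ with $i,j\in[0,m)$. Let $E$ be the set of $(\alpha,\beta,v)\in M$ with $\alpha,\beta$ supported on $I$ and $v\in G_0\oplus C_0$.

Suppose that $i,j\in[0,m)$ and that at least one of them lies in $I$. Then $\langle a_i,b_j\rangle\in G_0\oplus C_0$. Indeed, if $i-j\in\mathcal D$, then $i-j\in\mathcal D_{k-1}$ and $0\le j<m-R$. So $E$ is a subgroup, normalized by $a_i$ and $b_i$ for $0\le i<m$. The map $\pi$ is injective on $E$, since it is the identity on $G_0$ and sends the basis elements $c_{i,j}$ of $C_0$ to the $\bar c_{i,j}$.

A residue in $I$ and a residue outside the block $[0,m)$ never form a special pair, in either order. Therefore $\theta^h\pi(E)$ commutes with $\bar a_i$ and $\bar b_i$ for all $i$ outside the $h$-th block. In particular, the groups $\theta^h\pi(E)$, $0\le h<D$, commute with each other.

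\smallskip\noindent\textbf{Step 4.} \emph{The periodic random subgroup.}
Let $U=H\cap G_0$. Given $U$, let $H_0,\dots,H_{D-1}$ be independent samples from the conditional law of $H\cap E$. Put
\[
T=\prod_{h=0}^{D-1}\theta^h\pi(H_h)\le\bar M .
\]
The law of $T$ is $\theta$-invariant, because the $H_h$ are exchangeable. If $i$ lies in the $h$-th block, conjugation by $\bar a_i$ only affects the $h$-th factor, where it conjugates $H_h$ by $a_{i-hm}$. This preserves the law of $H\cap E$ and fixes the central subgroup $U$, so it preserves the conditional law. The same applies to $\bar b_i$. These elements generate $\bar M$ modulo its center, so the law of $T$ is $\bar M$-invariant.

We claim that $T\cap\pi(E)=\pi(H_0)$. It suffices to show that if $y=\prod_{h\ne0}\theta^h\pi(y_h)$ lies in $\pi(E)$, with $y_h\in H_h$, then $y\in\pi(H_0)$. The $\bar A$- and $\bar B$-components of the factors are supported in distinct blocks, different from the block $[0,m)$. So they vanish, and $y_h\in G_0\oplus C_0$. The same argument for the $\bar C$-components gives $y_h\in G_0\cap H_h=U$. Thus $y\in\widehat U\cap\pi(E)=\widehat U\cap G_0$. By \eqref{descent}, $y\in U\subset\pi(H_0)$, as claimed.

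Now put $T_k=\pi^{-1}(T)$ and $\Psi_k=E$. Conditions (1) and (2) of Lemma \ref{periodic} hold with the normal subgroup $\ker\pi$. Condition (3) holds because $T_k\cap E=H_0$ has the same law as $H\cap E$. For each $y\in M$ there is $r$ such that, for large $k$, we have $t^iyt^{-i}\in E$ whenever $R_k+r\le i<m_k-R_k-r$. Since $m_k\ge3kR_k$, condition (4) follows.
\end{proof}

\section{Proofs of main results}

\subsection*{Proof of Theorem \ref{E}}
In (1) and (2) we may pass to a finite index subgroup, and so assume that $\Sigma$ maps onto the wreath product. It then suffices to find $q_n$ and $C_n$ as in Proposition \ref{wreath}, after reindexing the $G_n$.

In (1), since \eqref{exp} fails for $\Lambda$ for every $h>0$, there are finite quotients of $\Lambda$ containing suitable sets $C_n$. We embed these quotients in the groups $G_n$. In (2), choose $w_n\in G_n$ of order $r_n\to\infty$. Let $q_n$ be the composition $\Lambda\to\Z\to\langle w_n\rangle$, and let $C_n=\{w_n^i\mid1\le i\le r_n/2\}$.

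For (3), write $\BS(1,p)=\Z[1/p]\rtimes\Z$. The element $g=1\in\Z[1/p]$ is conjugate to $pg$, so its order in every finite quotient is coprime to $p$. Apply Proposition \ref{affine} with $\mathcal P=\{p\}$ and $\chi$ the inclusion. \qed

\subsection*{Proof of Theorem \ref{A}}
Let $\Sigma=\Delta*\BS(1,2)$. It is finitely generated, and P-stable by Theorems \ref{BLT} and \ref{Delta}. It maps onto $\Z*\Z$. So if $\Lambda$ does not have property $(\tau)$, the conclusion follows from \cite[Theorem A]{Io20}, or from Theorem \ref{E}(1).

Suppose that $\Lambda$ has property $(\tau)$. Its finite quotients have unbounded size, so they contain elements of unbounded order. Hence they contain either $2$-elements of unbounded order or elements of unbounded odd order. In the first case, $\BS(1,2)\times\Lambda$ is not very flexibly P-stable, by Theorem \ref{E}(3). In the second case, $\Delta\times\Lambda$ is not, by Theorem \ref{Delta} and Proposition \ref{affine} with $\mathcal P$ the set of odd primes. Both groups are retracts of $\Sigma\times\Lambda$. \qed

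\subsection*{Proof of Theorem \ref{B}}
Let $\Gamma$ be the P-stable group of Section 5. Let $F$ be a non-trivial finite quotient of $\Lambda$, and let $c\in F$ have prime order $p$. Choose $\kappa$ with $p_\kappa=p$ and $N_\kappa>|F|$, and put $g=g_\kappa$. Define $\psi:V\to\F_p$ by $\psi(x^ig)=1$ for all $i$, and $\psi=0$ on the other summands. Then $\ker\psi$ is normal in $\Gamma$, and $g$ is central of order $p$ in the amenable group $Q=\Gamma/\ker\psi$.

Choose left F\o lner sets $\Phi_n\subset Q$ which are unions of cosets of $\langle g\rangle$. Let $X_n$ be the image of $\Phi_n\times F$ in the coset space $(Q\times F)/\langle(g,c)\rangle$. These sets are asymptotically invariant under $Q\times F$, and invariant under $\langle g\rangle\times F$. Restricting the action to $X_n$ and completing partial permutations arbitrarily gives an asymptotic homomorphism of $Q\times F$. Let $(\sigma_n)$ be its pullback to $\Gamma\times\Lambda$, and let $\tilde c\in\Lambda$ lift $c$.

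No conjugate of $\langle(g,c)\rangle$ contains $(g,e)$, so $\fix(\sigma_n(g,e))=0$. The element $(g,c)$ fixes the image of $\Phi_n\times\{e\}$, so $\fix(\sigma_n(g,\tilde c))\ge1/|F|$. If $(\sigma_n)$ had a correction with $|Y_n|/|X_n|\to1$, Lemma \ref{ineq} would give $1/|F|\le1/N_\kappa$, a contradiction. \qed

\subsection*{Proof of Corollary \ref{C}}
(1) A countable group has no non-trivial sofic quotient if and only if each of its asymptotic homomorphisms satisfies $\mathrm d_{\mathrm H}(\sigma_n(\lambda),\mathrm{Id})\to0$ for all $\lambda$. If $\Lambda$ has this property and $\Sigma$ is P-stable, then clearly $\Sigma\times\Lambda$ is P-stable. Conversely, suppose that $\Gamma\times\Lambda$ is flexibly P-stable. Then $\Lambda$ is flexibly P-stable, and by Theorem \ref{B} all its finite actions are trivial. So its asymptotic homomorphisms are asymptotically trivial.

(2) The condition is necessary by Theorem \ref{A}, and because $\Lambda$ is a retract. Conversely, assume that it holds. Let $\Lambda_0$ be the smallest finite index subgroup of $\Lambda$, and $F=\Lambda/\Lambda_0$. Since $\Lambda_0$ acts trivially in every finite action of $\Lambda$, it is asymptotically trivial in every asymptotic homomorphism of $\Lambda$. So it suffices to correct an asymptotic homomorphism $\sigma_n:\Sigma\times F\to\Sym(X_n)$.

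Let $\tau_n:\Sigma\to\Sym(X_n)$ correct its restriction to $\Sigma$. Let $\Sigma\times F$ act on $Y_n=X_n^F$ by $((\gamma,f)y)(f')=\tau_n(\gamma)y(f'f)$. Embed $X_n$ in $Y_n$ by $x\mapsto(\sigma_n(e,f')x)_{f'\in F}$. For fixed $(\gamma,f)$, outside a proportion $o(1)$ of the points $x$, we have
\[
\tau_n(\gamma)\sigma_n(e,f'f)x=\sigma_n(e,f')\sigma_n(\gamma,f)x\qquad\text{for all }f'\in F .
\]
Hence this action is a correction of $(\sigma_n)$. \qed

\subsection*{Proof of Corollary \ref{D}}
Put $g=g_1$. Here $p_1=2$, $N_1=3$ and $f_1(y)=1+y+y^2$.

Let $\Gamma_0=M\rtimes\langle t^3\rangle$. By Lemma \ref{twist}, in any finite action of $\Gamma_0$ the element $g+x^\mu g+x^{2\mu}g$ acts trivially for some $\mu\equiv1\pmod3$. The elements $x^\mu g$ and $x^{2\mu}g$ are conjugate in $\Gamma_0$ to $xg$ and $x^2g$. So every finite action $\tau$ satisfies
\[
1-\fix(\tau(g))\le\big(1-\fix(\tau(xg))\big)+\big(1-\fix(\tau(x^2g))\big).
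\]
The span of the $x^ig$ with $3\nmid i$ is normal in $\Gamma_0$ and does not contain $g$. The quotient by it is amenable, hence sofic. A sofic approximation of this quotient gives an asymptotic homomorphism of $\Gamma_0$ for which the left side tends to $1$ and the right side to $0$. Thus $\Gamma_0$ is not flexibly P-stable.

For the second assertion we use \cite[Theorem 4]{HS18}: an amenable group is Hilbert--Schmidt stable if and only if every normalized, conjugation invariant, positive definite function on it is a pointwise limit of normalized traces of finite dimensional unitary representations. As in the proof of Theorem \ref{B}, $g$ is a central involution in a quotient $Q$ of $\Gamma$. Extending the non-trivial character of $\langle g\rangle$ by zero to $Q$ gives such a function on $\Gamma$, with value $-1$ at $g$.

Let $\rho$ be a finite dimensional unitary representation of $\Gamma$. The group $\rho(\F_2[x^{\pm1}]g)$ consists of commuting involutions, so it is finite. By Malcev's theorem $\rho(\Gamma)$ is residually finite, so this subgroup embeds in a finite quotient of $\rho(\Gamma)$. Lemma \ref{twist} then gives $\rho(g)\rho(x^\mu g)\rho(x^{2\mu}g)=1$ for some $\mu$. Three commuting unitary involutions with product $1$ have sum at least $-1$, and these three have the same trace. So the normalized trace of $\rho(g)$ is at least $-1/3$, and $\Gamma$ is not Hilbert--Schmidt stable. \qed

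\end{document}
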